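\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,dsfont}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Parasites among immune hosts:\\ Complete invasion and a shape theorem on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spatial infection model with host immunity of Franck and Pokalyuk in dimension $d\ge2$. Parasites perform random walks among immobile hosts. A host kills the first $I$ parasites that attack it, then dies and releases $A$ new parasites. Assuming only $\EE[I]<\EE[A]<\infty$, we prove that the parasites can survive, and that on survival they kill every host and fill a linearly growing deterministic convex set up to a vanishing fraction of its sites. The bulk of this set is free of holes if and only if $\EE[(I\log I)^2]<\infty$ for $d=2$, and $\EE[I^d]<\infty$ for $d\ge3$. The threshold is sharp: if $\EE[A]<\EE[I]$, a positive density of hosts is never infected. For hosts that are weakened by attacks it is also the threshold for survival.
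\end{abstract}

\section{Introduction}
We consider parasites invading a population of immobile hosts, one on each site of $\Z^d$. The parasites move as independent random walks, and a parasite that jumps onto a host dies there. The host at $x$ succumbs to the $I_x$-th such attack and is replaced by $A_x$ new parasites. This is the spatial infection model with host immunity (SIMI) of Franck and Pokalyuk \cite{FP}. We ask when the parasites take over the lattice, and what the invaded region looks like.

For $I\equiv1$ and $A\ge1$ the SIMI is the frog model \cite{TW}. Its shape theorem is due to Alves, Machado and Popov \cite{AMP}, to the same authors with Ravishankar \cite{AMPR} for random initial configurations, and to Ram\'irez and Sidoravicius \cite{RS} in continuous time. These proofs fix a trajectory for every frog, which makes the activation times subadditive. Junge, McDonald, Pulla and Reeves \cite{JMPR} studied a variant in which several visits are needed to wake a site but no particle is lost.

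Less is known once hosts absorb parasites. On $\Z$, with hosts on one side of the origin, survival is decided by the sign of $\EE[A]-\EE[I]$. There \cite{FP} proves linear growth when $I$ has a moment of order greater than two, and a law of large numbers and two-sided survival under stronger assumptions. For $d\ge2$, Franck \cite{F} treated immunities in $\{1,\infty\}$. He proved that the parasites can survive a small density of immune hosts if $\EE[A]>1$ and $\PP(A=0)$ is small enough. To our knowledge, no shape theorem for $d\ge2$ was available beyond the frog model. We prove one in every dimension $d\ge 2$ under the condition on the means alone.

Three features separate this problem from the frog model. Fixed trajectories do not give a monotone coupling, as an example in \cite{FP} shows. A newly infected host need not start a surviving infection. Finally, two groups of parasites can together kill a host that resists each of them, so it is not even clear that one extra parasite leaves the speed unchanged.

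Our proofs draw on several earlier ideas. Stacks of instructions go back to Diaconis and Fulton \cite{DF} and were used for the SIMI in \cite{F}. Bou-Rabee \cite{B} recovered subadditivity for exploding sandpiles from an auxiliary process with prescribed topplings. Our flux estimate adapts the ghost-particle argument of Lawler, Bramson and Griffeath \cite{LBG} for internal DLA. Restart arguments for growth models that may die out appear in \cite{GM}, and the distinction between a shape with and without holes is familiar from Cox and Durrett \cite{CD}.

Section~\ref{sec:main} defines the model, states the results and sketches their proofs. Section~\ref{sec:good} introduces good sites and their passage times and contains the auxiliary results. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:constr} supplies the construction of the process.

\section{Model definition and main results}\label{sec:main}
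\subsection{The model on $\Z^d$}
Fix $d\ge2$. Let $(I_x)$ and $(A_x)$ be independent i.i.d.\ families indexed by $\Z^d$, distributed as $I\in\N=\{1,2,\dots\}$ and $A\in\N_0$, with finite means $\mu_I$ and $\mu_A$. Let $i_0$ be the smallest possible value of $I$. An initial configuration $\zeta=(D_0,\eta)$ consists of a finite nonempty set $D_0$ of sites without hosts, with $\eta(x)\in\N_0$ parasites at each $x\in D_0$. Every other site carries a host.

Each parasite jumps at rate $1$ to a uniformly chosen neighbour. If it lands on a host, it attacks the host and dies. At the $I_x$-th attack the host at $x$ is \emph{infected}: it dies, and $A_x$ parasites are born at $x$. Let $\tau_x$ be the time of this infection, with $\tau_x=0$ on $D_0$, and put $D_t=\{x:\tau_x\le t\}$ and $D_\infty=\bigcup_tD_t$. Let $\cS$ be the event that there are living parasites at all times. Almost surely, $\cS$ occurs if and only if $D_\infty$ is infinite (Section~\ref{sec:constr}).

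We write $|\cdot|$ for the Euclidean norm, $B(y,r)=\{x\in\Z^d:|x-y|<r\}$, and
\[
g(r)=\log r\quad\text{if }d=2,\qquad g(r)=1\quad\text{if }d\ge3.
\]

\subsection{Main results on the shape of the invasion}
\begin{theorem}\label{thm:shape}
Let $\mu_A>\mu_I$. There is a norm $\|\cdot\|$ on $\R^d$ with closed unit ball $\cA$, depending only on $d$ and the laws of $I$ and $A$, such that for every initial configuration, almost surely on $\cS$:
\begin{enumerate}
\item[(a)] every host is eventually infected;
\item[(b)] for every $\eps>0$, $D_t\subset(1+\eps)t\cA$ for all large $t$;
\item[(c)] $|(t\cA\cap\Z^d)\setminus D_t|=o(t^d)$ as $t\to\infty$.
\end{enumerate}
If $D_0$ is connected, then $\PP(\cS)>0$ if and only if $\sum_x\eta(x)\ge i_0$.
\end{theorem}

\begin{proof}[Sketch of the proof of Theorem \ref{thm:shape}]
Suppose that most of a large ball is infected. Its offspring then outweigh the immunities of a slightly larger ball, when both are weighted by the Green function, and so most of the larger ball becomes infected (Lemma~\ref{lem:flux}). Iterating gives a highly supercritical block percolation. Between its good sites we define exactly subadditive passage times, which yield the norm. A restart argument shows that no thin branch of the infection runs ahead of the good sites. It remains to remove the influence of the initial configuration. For a non-constant $I$ we account for surplus initial parasites by lowering finitely many immunities. For a constant $I$ we let the surplus wander in the cleared region, where it is unlikely to meet a host.\phantom\qedhere
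\end{proof}

The next result decides when the exceptional sites in (c) are confined to the boundary of the shape.

\begin{theorem}\label{thm:holes}
Let $\mu_A>\mu_I$. If
\begin{equation}\label{eq:mom}
\EE\big[(I\,g(I))^d\big]<\infty,
\end{equation}
then almost surely on $\cS$ we have $\tau_x/\|x\|\to1$ as $|x|\to\infty$. In particular, for every $\eps\in(0,1)$,
\[
(1-\eps)t\cA\cap\Z^d\subset D_t\subset(1+\eps)t\cA\qquad\text{for all large }t.
\]
If \eqref{eq:mom} fails, then $\limsup_{|x|\to\infty}\tau_x/|x|=\infty$ almost surely.
\end{theorem}

\begin{proof}[Sketch of the proof of Theorem \ref{thm:holes}]
During a time $t$ after the front has passed, a host is attacked of order $t/g(t)$ times. Condition \eqref{eq:mom} says that $I_xg(I_x)=o(|x|)$, so that every host falls within time $o(|x|)$ of the passage of the front.\phantom\qedhere
\end{proof}

\subsection{Sharpness of the condition on the means}
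\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] If $\mu_A<\mu_I$, then almost surely the hosts that are never infected have positive lower density.
\item[(b)] Suppose that $\EE[I-k\mid I>k]\le\mu_I$ whenever $\PP(I>k)>0$, and that $\PP(A=I)<1$. If $\mu_A\le\mu_I$, then $\PP(\cS)=0$.
\item[(c)] Let $\mu_A>\mu_I$, let $D_0$ be connected and $\sum_x\eta(x)\ge i_0$. There is $q_0>0$ such that $\PP(\cS)>0$ still holds if each immunity is independently replaced, with probability $q\le q_0$, by a sample from an arbitrary law on $\N\cup\{\infty\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first hypothesis of (b) holds if the success probability $p_m=\PP(I=m\mid I\ge m)$ of the $m$-th attack is nondecreasing in $m$, for example if $I$ is constant or geometric. For such hosts Theorem~\ref{thm:shape} covers the whole survival phase, apart from the degenerate case in which $A$ and $I$ are the same constant. By (c), the means do not decide survival for general immunities, in contrast to the one-sided model on $\Z$. We do not determine the survival threshold for those laws. Taking $I\equiv1$ in (c) also extends the survival result of \cite{F} to every $A$ with $1<\mu_A<\infty$.
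\end{remark}

\section{Good sites and passage times}\label{sec:good}
We assume $\mu_A>\mu_I$ until the end of Section~\ref{sec:thm2}. Unnumbered constants $c,C$ may change from line to line.

\subsection{Construction and basic properties}
We first summarize the construction of Section~\ref{sec:constr}. Each site $x$ carries a stack of \emph{moves} $(x,j)$, $j\in\N$. A move has a \emph{target}, uniform among the neighbours of $x$, and an exponential \emph{duration} of mean $1$. The immunities, offspring numbers, targets and durations are independent, and $\omega$ denotes their collection.

A \emph{system} is an array of thresholds $\theta_{x,j}\in\Z\cup\{\infty\}$. The move $(x,j)$ \emph{starts} at the first time $t\ge0$ with $N_x(t)\ge\theta_{x,j}$ and \emph{arrives} at its target when its duration has elapsed. Here $N_x(t)$ is the number of arrivals at $x$ up to time $t$. The \emph{standard} thresholds are
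\[
\theta^0_{x,j}=I_x+(j-A_x)^+ .
\]
We modify them in the following ways.
\begin{itemize}
\item The SIMI from $\zeta$ has $\theta_{x,j}=j-\eta(x)$ for $x\in D_0$.
\item \emph{Forcing} a finite set of moves sets their thresholds to $0$.
\item The \emph{release system} from a finite set $S$ forces the moves $(x,j)$ with $x\in S$ and $j\le A_x$. Thus the offspring of $S$ are born at time $0$, but each $x\in S$ still kills $I_x$ parasites.
\item \emph{Injecting} $k$ parasites at $x$ lowers all thresholds at $x$ by $k$.
\item \emph{Restricting} to $U$ sets all thresholds outside $U$ to $\infty$.
\end{itemize}
A site $x$ is infected when $N_x$, plus the number of parasites injected at $x$, reaches $I_x$. The sites of $D_0$ in the SIMI, and those of $S$ in a release system, count as infected at time $0$. The next two lemmas are proved in Section~\ref{sec:constr}.

\begin{lemma}\label{lem:comp}
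Let $\theta,\theta'$ be two systems on the same stacks, $s\ge0$ and $b_x\in\N_0$. Suppose that in $\theta$, by time $s$, every $x$ has received at least $b_x$ arrivals of moves whose $\theta'$-threshold is $\infty$. Suppose also that every move $(x,j)$ either has started in $\theta$ by time $s$ or satisfies $\theta_{x,j}\le\theta'_{x,j}+b_x$. Then every move starts in $\theta$ at most $s$ later than in $\theta'$, and $N_x(s+t)\ge b_x+N'_x(t)$ for all $x$ and $t$.
\end{lemma}

\begin{lemma}\label{lem:speed}
Let $c_1=e(1+\mu_A)$. In each of the systems above, almost surely, finitely many moves start in bounded time, and there is a random $R$ such that for all $t$ the moves started by time $t$ lie at sites $x$ with $|x|_1\le c_1t+R$.
\end{lemma}

Lemma~\ref{lem:comp} with $b\equiv0$ has the following consequence, which we use throughout. Suppose that a system has at most standard thresholds on $U$ and has infected $S\subset U$ by time $s$. Then by time $s+t$ it has infected every site of $U$ that the release system from $S$, restricted to $U$, infects by time $t$.

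\begin{definition}\label{def:good}
Given $L,h\in\N$ and $\rho,t_0,\kappa_1>0$, let $\LL=L\Z^d$, viewed as a copy of the lattice $\Z^d$. To $v\in\LL$ we attach a \emph{seed}, a \emph{cell} and a \emph{block}:
\[
S_v=B(v,\rho),\qquad W_v=\{x:|x-v|_\infty\le L\},\qquad Q_v=\{x:|x-v|_1\le2dL\}.
\]
We call $v$ \emph{open} if the following two conditions hold, and \emph{closed} otherwise.
\begin{itemize}
\item[(O1)] By time $t_0$, the release system from $S_v$, restricted to $Q_v$, infects the seeds of the $2d$ neighbours of $v$ in $\LL$, and all but at most $\kappa_1L^d$ sites of $W_v$.
\item[(O2)] For every $z\in Q_v$, the standard system restricted to $Q_v$, with $h$ parasites injected at $z$, infects $S_v$ by time $t_0$.
\end{itemize}
Sites of $\LL$ at $\ell^\infty$-distance $L$ are \emph{$*$-neighbours}, and a \emph{closed cluster} is a $*$-connected component of the closed sites. Paths always use nearest neighbours. We call $v$ \emph{good} if it lies in an infinite component of $\LL\setminus\cC$ for every closed cluster $\cC$. Finally, $T(v,w)$ is the time by which the release system from $S_v$ has infected all of $S_w$.
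\end{definition}

Good sites are open. Lemma~\ref{lem:comp} gives
\begin{equation}\label{eq:tri}
T(u,w)\le T(u,v)+T(v,w),
\end{equation}
and $T(v,w)\le nt_0$ if $v$ and $w$ are joined by an open path with $n$ steps.

\begin{definition}
A self-avoiding path $x_0,\dots,x_j$ in $\Z^d$ is a \emph{tunnel} if $I_{x_i}=i_0$ for $0<i<j$ and if, for $0\le i<j$, we have $A_{x_i}>i_0$ and the first $i_0+i+1$ moves at $x_i$ have target $x_{i+1}$ and duration at most $1$.
\end{definition}

Since $\mu_A>i_0$, a given path is a tunnel with a positive probability that depends only on $j$. This event involves neither $I_{x_0}$ nor the variables outside $\{x_0,\dots,x_{j-1}\}$. Suppose that the thresholds along a tunnel are standard and that $x_0$ is infected at time $\sigma$. By induction, $x_i$ receives $i_0+i$ arrivals from $x_{i-1}$ by time $\sigma+i$. Hence (O2) and Lemma~\ref{lem:comp} give:
\begin{equation}\label{eq:tunnel}
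\begin{gathered}
\text{if }j\ge h,\ v\text{ is open},\ x_j\in Q_v,\ x_{j-1}\notin Q_v\text{, and the thresholds on }Q_v\text{ are standard,}\\
\text{then }S_v\text{ is infected by time }\sigma+j+t_0 .
\end{gathered}
\end{equation}

\subsection{Auxiliary results}
Fix $K$ with $a:=\EE[A\wedge K]>\mu_I$, and set
\[
\delta=\frac{a-\mu_I}{18ad^2},\qquad\gamma=\frac{(a-\mu_I)\delta}{7}.
\]
For $y\in\Z^d$ and $r>0$ let $\Lambda=B(y,(1+2\delta)r)$. Let $G(x,z)$ be the expected time that a walk from $x$ spends at $z$ before leaving $\Lambda$. We call $z\in B(y,(1+\delta)r)$ \emph{light for $(y,r)$} if
\[
\sum_{x\in\Lambda}(I_x-\mu_I)\,G(x,z)\le\gamma r^2 .
\]
The main estimate says that light sites in or near a mostly infected ball receive many parasites.

\begin{lemma}\label{lem:flux}
There are $\kappa,\beta,c,r_0>0$, depending only on $d$ and the laws of $I$ and $A$, with the following property. Let $r\ge r_0$, $t\in[0,\infty]$ and $z\in B(y,(1+\delta)r)$. Consider the SIMI or a release system, possibly restricted to a set containing $\Lambda$; for a release system put $D_0=\emptyset$. Let $\cD(y,r,t)$ be the event that at most $\kappa r^d$ sites of $B(y,r)$ belong to $D_0$ or are not infected by time $t$. Then
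\[
\PP\Big(\cD(y,r,t),\ z\text{ is light for }(y,r),\ N_z(t+\beta r^2)<I_z+\frac{cr^2}{g(r)}\Big)\le e^{-cr^2/g(r)} .
\]
\end{lemma}

\begin{lemma}\label{lem:light}
\begin{enumerate}
\item[(a)] $\PP(z\text{ is not light for }(y,r))\to0$ as $r\to\infty$, uniformly in $y$ and $z$.
\item[(b)] Let $r_n=(1+\delta)^n$. Almost surely, $o(r_n^d)$ sites of $B(0,r_{n+1})$ are not light for $(0,r_n)$.
\item[(c)] Let $\eps>0$ and $r_\eps(x)=(\eps2^k)^{1/2}$ for $2^k\le|x|<2^{k+1}$. Almost surely, the set of $x$ that are not light for $(x,r_\eps(x))$ has density zero. Under \eqref{eq:mom} it is finite.
\end{enumerate}
\end{lemma}

From now on $\kappa_1=\kappa/(4\cdot5^d)$.

\begin{proposition}\label{prop:open}
For every $\eps>0$ there are $\rho,L,h,t_0$ such that $\PP(0\text{ is open})>1-\eps$.
\end{proposition}

\begin{lemma}\label{lem:perc}
There is $\eps_0=\eps_0(d,\kappa)>0$ such that $\PP(0\text{ is open})>1-\eps_0$ implies the following, where (b)--(e) hold almost surely.
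\begin{enumerate}
\item[(a)] Any $n$ given sites are all open with probability at least $e^{-n/4}$. With positive probability $0$ is good, and with positive probability an infinite open path starts at $0$ and stays in $\{v:v\cdot e_1\ge0\}$.
\item[(b)] For every good $v$ there is $R(v)<\infty$ such that every good $w$ is joined to $v$ by an open path with at most $C|v-w|+R(v)$ steps. Here $C$ is deterministic.
\item[(c)] For every finite $J\subset\LL$, any two good sites outside some finite set are joined by an open path that avoids $J$.
\item[(d)] With finitely many exceptions, every $v$ that is joined by an open path to some $w$ with $|v-w|_1\ge L\log|v|$ is good.
\item[(e)] For all large $r\in\N$ and all $|y|\le r^3$, at most $\kappa r^d/(4(3L)^d)$ sites of $\LL\cap B(y,2r)$ are not good.
\end{enumerate}
\end{lemma}

We fix the parameters by Proposition~\ref{prop:open} with $\eps=\eps_0$. We shall use the following fact. If $\cG\subset\LL$ is a translation-covariant function of $\omega$ with $\PP(0\in\cG)>0$, then almost surely
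\begin{equation}\label{eq:dense}
\operatorname{dist}(x,\cG)=o(|x|)\qquad\text{as }|x|\to\infty .
\end{equation}
Indeed, for $u\in\LL\setminus\{0\}$, Birkhoff's theorem shows that consecutive integers $n>0$ with $nu\in\cG$ have ratio tending to $1$, and the directions of such $u$ are dense.

\begin{proposition}\label{prop:norm}
There is a deterministic norm $\|\cdot\|$ such that almost surely, for every good $v$, we have $T(v,w)=\|w\|+o(|w|)$ as $|w|\to\infty$ along good sites.
\end{proposition}

The last auxiliary result ties every infection to a nearby good site.

\begin{lemma}\label{lem:restart}
Consider the SIMI, or the standard system with a fixed finite set of forced moves. Almost surely, for all but finitely many $y$ with finite infection time $\tau_y$, there is a good $v$ with $|v-y|\le2|y|^{1/2}$ whose seed is infected by time $\tau_y+C$.
\end{lemma}

\subsection{Proofs of auxiliary results}
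We use three standard estimates for the simple random walk $X$, for large $t$ and $r$ (see \cite{LL}): $\PP(X_t=x)\le Ct^{-d/2}$; $G(x,z)\le G(z,z)\le Cg(r)$; and the expected number of sites visited up to time $t$ is at most $Ct/g(t)$.

\subsubsection{Proof of Lemma \ref{lem:flux}}
Take $y=0$, and write $R=(1+2\delta)r$ and $B=B(0,r)$. Since $G$ is symmetric, $\sum_xG(x,z)$ is the mean exit time of $\Lambda$ from $z$. The martingale $|X_t|^2-t$ gives
\begin{equation}\label{eq:green}
R^2-|z|^2\le\sum_xG(x,z)\le(R+1)^2,\qquad\text{and hence}\qquad\sum_xG(x,z)^2\le Cr^2g(r).
\end{equation}

\emph{Step 1: deterministic estimates.} The function $\varphi(x)=((|x|-r)^+)^2$ is convex. If $|x|\ge r$, there is a lattice unit vector $e$ with $b:=|x+e|-|x|\ge d^{-1/2}$. Convexity of the norm gives $|x-e|\ge|x|-b$. With $s=|x|-r$ we get
\[
\varphi(x+e)+\varphi(x-e)-2\varphi(x)\ge(s+b)^2+((s-b)^+)^2-2s^2\ge b^2\ge1/d .
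\]
So the generator of $X$ applied to $\varphi$ is nonnegative everywhere and at least $1/(2d^2)$ outside $B$. By optional stopping, $\sum_{x\in\Lambda\setminus B}G(x,z)\le2d^2(R+1-r)^2\le18d^2\delta^2r^2$ for $r\ge1/\delta$. As $R^2-|z|^2\ge2\delta r^2$, we obtain
\begin{equation}\label{eq:gain}
a\sum_{x\in B}G(x,z)-\mu_I\sum_{x\in\Lambda}G(x,z)\ge2(a-\mu_I)\delta r^2-18ad^2\delta^2r^2=7\gamma r^2 .
\end{equation}
Next let $E\subset\Lambda$. The Markov property at time $\eps r^2$ and \eqref{eq:green} give
\[
\sum_{x\in E}G(x,z)\le\eps r^2+C(\eps r^2)^{-d/2}|E|(R+1)^2 .
\]
Choosing first $\eps$ and then $\kappa$ small, we have for large $r$
\begin{equation}\label{eq:missing}
K\sum_{x\in E}G(x,z)\le\gamma r^2\qquad\text{whenever }|E|\le\kappa r^d+1 .
\end{equation}
Let $\pi_x$ be the probability that a walk from $x$ reaches $z$ before its exit time $H$ from $\Lambda$ and within time $\beta r^2$. Without the time limit this probability is $G(x,z)/G(z,z)$. So $G(x,z)-G(z,z)\pi_x$ is nonnegative, and is at most the expected time spent at $z$ between $\beta r^2$ and $H$. By symmetry, the Markov property and Markov's inequality,
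\begin{equation}\label{eq:late}
\sum_{x\in\Lambda}\big(G(x,z)-G(z,z)\pi_x\big)\le\EE_z[(H-\beta r^2)^+]\le\frac{(R+1)^4}{\beta r^2}\le\frac{\gamma r^2}K
\end{equation}
for a large constant $\beta$.

\emph{Step 2: counting parasites.} By Hoeffding's inequality and \eqref{eq:green}, outside an event of probability $e^{-cr^2/g(r)}$,
\begin{equation}\label{eq:A}
\sum_{x\in B}(A_x\wedge K)G(x,z)\ge a\sum_{x\in B}G(x,z)-\gamma r^2 .
\end{equation}
Condition on immunities and offspring numbers for which \eqref{eq:A} holds and $z$ is light. The claim concerns only the law of the particle system. We may therefore give each parasite its own independent walk, which continues after the parasite's death. Call the first $A_x\wedge K$ offspring of each $x\in B\setminus(D_0\cup\{z\})$ \emph{marked}. Let $\chi=1$ for a marked parasite if its walk reaches $z$ before leaving $\Lambda$ and within time $\beta r^2$, and $\chi=0$ otherwise. Let $M$ and $\Pi$ be the sums of $\chi$ and of $\EE[\chi]$ over the marked parasites born by time $t$. On $\cD(0,r,t)$, the bounds \eqref{eq:missing}--\eqref{eq:A} give
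\begin{equation}\label{eq:Pi}
G(z,z)\,\Pi\ge a\sum_{x\in B}G(x,z)-3\gamma r^2 .
\end{equation}

The set $E_t$ of sites of $B$ infected by time $t$ depends on the walks. However, the event $\{E_t=E\}$ does not involve the walks of the marked parasites of $B\setminus E$. For $\lambda>0$, let $\widetilde\PP$ be obtained by tilting each marked walk by $e^{-\lambda\chi}/\EE[e^{-\lambda\chi}]$. Then
\[
1=\sum_{E\subset B}\widetilde\PP(E_t=E)=\EE\bigg[\prod_{\text{marked, born by }t}\frac{e^{-\lambda\chi}}{\EE[e^{-\lambda\chi}]}\bigg]\ge\EE\Big[e^{-\lambda M+(1-e^{-\lambda})\Pi}\Big].
\]
Put $u=\gamma r^2/G(z,z)$ and $\bar\Pi=K(R+1)^2/G(z,z)$, so that $\Pi\le\bar\Pi$. Using $1-e^{-\lambda}\ge\lambda-\lambda^2/2$ and taking $\lambda=u/\bar\Pi$, we find
\[
\PP(M\le\Pi-u)\le e^{-u^2/(2\bar\Pi)}\le e^{-cr^2/g(r)} .
\]

Let $M'$ count the parasites that die in $\Lambda\setminus\{z\}$ and whose walks afterwards reach $z$ before leaving $\Lambda$. Given the evolution of the living parasites, these continuations are independent, and at most $I_x$ of them start from $x$. So $M'$ is dominated by a sum of independent Bernoulli variables with total mean $\Pi'=\sum_{x\ne z}I_xG(x,z)/G(z,z)$. As $z$ is light,
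\begin{equation}\label{eq:Pi2}
G(z,z)\,(\Pi'+I_z)\le\mu_I\sum_{x\in\Lambda}G(x,z)+\gamma r^2 .
\end{equation}
In particular $\Pi'\le Cu$, and the Chernoff bound gives $\PP(M'\ge\Pi'+u)\le e^{-cr^2/g(r)}$.

A parasite counted by $M$ either arrives at $z$ by time $t+\beta r^2$ or is counted by $M'$. Outside the exceptional events, \eqref{eq:gain}, \eqref{eq:Pi} and \eqref{eq:Pi2} therefore give
\[
N_z(t+\beta r^2)-I_z\ge\Pi-\Pi'-I_z-2u\ge(7-3-1-2)u=u\ge cr^2/g(r)
\]
on $\cD(0,r,t)$. Decreasing $c$ and increasing $r_0$ completes the proof.\qed

\subsubsection{Proof of Lemma \ref{lem:light}}
Fix $K'$ and put $e(K')=\EE[(I-K')^+]$, which tends to $0$ as $K'\to\infty$. If $z$ is not light, then one of
\[
\sum_{x\in\Lambda}\big(I_x\wedge K'-\EE[I\wedge K']\big)G(x,z)\qquad\text{and}\qquad V(z)=\sum_{x\in\Lambda}(I_x-K')^+G(x,z)
\]
exceeds $\gamma r^2/2$. By Hoeffding's inequality, the first does so with probability at most $e^{-c(K')r^2/g(r)}$. In (b) and (c) this happens only finitely often, by the Borel--Cantelli lemma. Part (a) follows from $\EE[V(z)]\le Cr^2e(K')$.

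In (b), $\sum_zV(z)\le Cr^2\sum_{x\in\Lambda}(I_x-K')^+$. By the strong law of large numbers, for large $n$ at most $Ce(K')r_n^d$ sites have $V(z)>\gamma r_n^2/2$. Now let $K'\to\infty$. In (c), the kernels $G(\cdot,x)$ for $2^k\le|x|<2^{k+1}$ are translates of each other. So the sum of $V(x)$ over this shell is at most $Cr^2\sum_{|w|<2^{k+2}}(I_w-K')^+$, and the same argument gives density zero.

Assume \eqref{eq:mom}. By the Borel--Cantelli lemma $I_wg(I_w)=o(|w|)$, that is, $I_w=o(|w|/g(|w|))$. Fix $\eps'>0$ and write $r=r_\eps(x)$. For all large $x$, every $w\in\Lambda$ has $I_w\le\eps'r^2/G(x,x)$. Truncate the immunities at this level. The variables $I_wG(w,x)$ are then independent and bounded by $\eps'r^2$, and their total variance is at most $C\,\EE[I^2]r^2g(r)$. By Bennett's inequality, their sum exceeds its mean by $\gamma r^2$ with probability at most $(Cg(r)/(\eps'r^2))^{\gamma/\eps'}$. This is summable over $x$ when $\eps'$ is small.\qed

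\subsubsection{Proof of Proposition \ref{prop:open}}
By Lemma~\ref{lem:light}(b) we can choose $n_0$ with $r_{n_0}\ge r_0$ and the following two properties. First, with probability at least $1-\eps/4$, for all $n\ge n_0$ at most $\min\{\kappa r_{n+1}^d,\kappa_1(r_n/\sqrt d)^d\}$ sites of $B(0,r_{n+1})$ are not light for $(0,r_n)$. Second,
\[
\sum_{n\ge n_0}|B(0,r_{n+1})|\,e^{-cr_n^2/g(r_n)}<\eps/4 .
\]
Set $\rho=r_{n_0}$. For large $L$, let $n$ satisfy $r_n\le\sqrt dL<r_{n+1}$. Then $B(0,(1+2\delta)r_n)\subset Q_0$, and $B(0,r_{n+1})$ contains $W_0$ and the $2d$ neighbouring seeds.

Apply Lemma~\ref{lem:flux} with $t=\infty$ to the release system from $S_0$ restricted to $Q_0$. The event $\cD(0,r_{n_0},\infty)$ holds trivially. Outside an event of probability $\eps/2$, the following is true for $m=n_0,\dots,n$: if $\cD(0,r_m,\infty)$ holds, then all sites that are light for $(0,r_m)$ get infected, and so $\cD(0,r_{m+1},\infty)$ holds. Thus all sites that are light for $(0,r_n)$ get infected, and at most $\kappa_1L^d$ sites of $W_0$ are missed. The size of a seed does not depend on $L$. By Lemma~\ref{lem:light}(a) we can therefore fix $L$ so large that all sites of the neighbouring seeds are light with probability at least $1-\eps/4$. So (O1) holds with probability at least $1-3\eps/4$ if the time limit is ignored.

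Almost surely, each stack contains infinitely many moves towards each neighbour. Hence any prescribed number of arrivals at a site of $Q_0$ is produced by sufficiently many arrivals at a neighbouring site of $Q_0$. As $Q_0$ is finite and connected, (O2) without the time limit has probability tending to $1$ as $h\to\infty$. Choose $h$ and then $t_0$ large.\qed

\subsubsection{Proof of Lemma \ref{lem:perc}}
The state of $v$ depends only on $\omega$ in $Q_v$. So the states are $4d$-dependent in the graph distance of $\LL$, whatever the parameters. By \cite{LSS}, for every $p<1$ such a field dominates Bernoulli site percolation with parameter $p$ once its marginals are close enough to $1$. This gives the first and last claims of (a).

Let $\ell(v)$ be the supremum of those $s$ for which some $*$-connected set of $s$ closed sites comes within $\ell^\infty$-distance $sL$ of $v$, and $\ell(v)=0$ if there is none. At most $C^s$ $*$-connected sets of size $s$ contain a given site. So for any prescribed $\lambda$, a union bound gives
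\[
\PP(\ell(v)\ge s)\le e^{-\lambda s}\qquad(s\ge1)
\]
if $p$ is close to $1$. In particular, closed clusters are finite. If a closed cluster $\cC$ contains $v$ or separates it from infinity, then $v$ and its open component lie in the bounding box of $\cC$. In that case $1\le|\cC|\le\ell(v)$, and the open component of $v$ has $\ell^1$-diameter at most $dL\ell(v)$. This proves the rest of (a), and (d) follows from the Borel--Cantelli lemma when $\lambda>d^2$.

For (e), by the Borel--Cantelli lemma we may assume that $\ell(v)\le\log^2r$ for all $|v|\le2r^3$. A site that is not good then satisfies the event in the definition of $\ell(v)$ for some $1\le s\le\log^2r$. These local events have probability at most $\kappa/(8\cdot15^d)$ for large $\lambda$, and they split into $O(\log^{2d}r)$ independent families. There are at most $(5r/L)^d$ sites in $\LL\cap B(y,2r)$. By Hoeffding's inequality, (e) fails for a given $(y,r)$ with probability at most $C\exp(-cr^d/\log^{2d}r)$, which is summable.

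For (b) we use the following fact \cite{Ti}: if $\cC$ is finite and $*$-connected, then the $*$-neighbours of $\cC$ in the infinite component of $\LL\setminus\cC$ form a nearest-neighbour connected set. If $\cC$ is a closed cluster, this set is open. Let $v,w$ be good, and follow a fixed shortest path $\pi$ from $v$ to $w$, with $n$ sites. When $\pi$ enters a closed cluster $\cC$, consider the preceding site and the site after the last visit of $\pi$ to $\cC$. They are joined to $v$ and to $w$, respectively, by paths avoiding $\cC$. So both lie in the infinite component of $\LL\setminus\cC$, and we can join them by an open path of $*$-neighbours of $\cC$. Continuing in this way gives an open path with at most $3^d|Y|$ sites, where $Y$ is the union of $\pi$ and the closed clusters it meets. If $|Y|\ge2n$, then at least half of the $*$-connected set $Y$ is closed. This has probability at most $\sum_{s\ge2n}(2C)^s(1-p)^{s/2}\le e^{-n}$, and the Borel--Cantelli lemma gives (b).

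For (c), declare the sites of $J$ closed. Closed clusters remain finite and only finitely many of them change, so only finitely many sites cease to be good. Now apply the same construction of a path.\qed

\subsubsection{Proof of Proposition \ref{prop:norm}}
Take $R(v)$ minimal in Lemma~\ref{lem:perc}(b). Call $v$ \emph{regular} if it is good and $R(v)\le R_0$, with $R_0$ so large that this has positive probability. Then
\begin{equation}\label{eq:lip}
\max\{T(v,w),T(w,v)\}\le C(1+|v-w|)\qquad\text{for regular }v\text{ and good }w .
\end{equation}
Fix $u\in\LL\setminus\{0\}$, and let $n_0<n_1<\cdots$ be the integers $n\ge0$ with $nu$ regular. The shift by $u$ is ergodic. So is the map it induces on the event that $0$ is regular, and the return time has finite mean by Kac's lemma. By \eqref{eq:tri} and \eqref{eq:lip}, Kingman's subadditive ergodic theorem \cite{K} applies to $T(n_iu,n_ju)$. Since $n_i/i$ converges to a positive constant, $T(n_0u,n_iu)/n_i$ converges almost surely to a constant $f(u)$. Passage times between good sites are finite, so by \eqref{eq:tri} we may replace $n_0u$ by any good $v$.

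Clearly $f(ku)=kf(u)$ for $k\in\N$. Comparing regular sites $nu$ and $n'u'$ with $n'/n\to1$ by \eqref{eq:tri} and \eqref{eq:lip} gives $|f(u)-f(u')|\le C|u-u'|$. So $f$ extends to a positively homogeneous Lipschitz function on $\R^d$. For $\eps>0$, there is a finite set of vectors $u$ such that every large $w$ is within $\eps|w|$ of a regular site on one of their rays. Hence \eqref{eq:lip} gives $T(v,w)=f(w)+o(|w|)$ along good $w$.

All definitions are invariant under $x\mapsto-x$, so $f$ is even. Lemma~\ref{lem:speed} gives $f(x)\ge|x|_1/c_1$. For the triangle inequality, let $\cG$ be the set of good $v$ such that
\begin{equation}\label{eq:egorov}
T(v,w)\le f(w-v)+\eps|w-v|+R\qquad\text{for all good }w .
\end{equation}
For large $R$ we have $\PP(0\in\cG)>0$. By \eqref{eq:dense} there are $v_n=nx+o(n)$ in $\cG$ and good $w_n=n(x+x')+o(n)$. Then \eqref{eq:tri} yields $f(x+x')\le f(x)+f(x')+\eps|x'|$. As $\eps$ is arbitrary, $\|\cdot\|:=f$ is a norm.\qed

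\subsubsection{Proof of Lemma \ref{lem:restart}}
Let $|y|$ be large, let $y'\in\LL$ be closest to $y$, and put $k=\lceil\log(2|y|)\rceil$. For $|y|^{1/2}/2\le n\le|y|^{1/2}$, the set $V_n=\{x:|x-y'|_1\le n\}$ contains $y$ and has standard thresholds. Let $\sigma_n$ be the first time at which a site of $V_n$ is infected, and let $x_0$ be that site. No move in $V_n$ starts before $\sigma_n$. So $|x_0-y'|_1=n$, and $(\sigma_n,x_0)$ is measurable with respect to the $\sigma$-field $\mathcal F_n$ generated by $\omega$ outside $V_n$ and by the immunities $I_x$ with $|x-y'|_1=n$.

On $\{\sigma_n<\infty\}$ we make a trial. Choose, by a fixed rule, a shortest path $x_0,x_1,\dots$ from $x_0$ to $y'$ that reaches $\LL$ within $dL$ steps and then follows the edges of $\LL$. Let $v_0=x_{j+2dL}$ be its first site in $\LL$ with $j\ge h$, and let $v_1,\dots,v_k$ be its next sites in $\LL$. Note that $j\le h+(d+1)L$. The trial \emph{succeeds} if $x_0,\dots,x_j$ is a tunnel and $v_0,\dots,v_k$ are open.

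We have $x_j\in Q_{v_0}$. All blocks $Q_{v_i}$ lie in $V_{n-j}$, whereas $x_0,\dots,x_{j-1}$ lie outside it. So, given $\mathcal F_n$, the two requirements are independent and involve no revealed variable. By Lemma~\ref{lem:perc}(a), the conditional probability of success is at least $c|y|^{-1/4}$. The outcome is $\mathcal F_{n-\Delta}$-measurable, where $\Delta=\lceil C\log|y|\rceil$.

We make trials at values of $n$ that decrease in steps of $\Delta$. If $y$ is infected, then $\sigma_n\le\tau_y<\infty$ for all of them. Hence $y$ is infected and all trials fail with probability at most
\[
\big(1-c|y|^{-1/4}\big)^{c|y|^{1/2}/\log|y|},
\]
which is summable over $y$. After a success, $S_{v_0}$ is infected by time $\tau_y+j+t_0$, by \eqref{eq:tunnel}. Since $|v_0-v_k|_1=kL\ge L\log|v_0|$, Lemma~\ref{lem:perc}(d) shows that $v_0$ is good when $|y|$ is large.\qed

\section{Proofs of the main theorems}\label{sec:proofs}
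\subsection{Proof of Theorem \ref{thm:shape}}
We first bound the infection times from above.

\begin{proposition}\label{prop:inner}
For the SIMI, almost surely on $\cS$:
\begin{enumerate}
\item[(a)] the seeds of good sites $w$ are infected by time $\|w\|+o(|w|)$ as $|w|\to\infty$;
\item[(b)] $N_z(\infty)=\infty$ for every $z$;
\item[(c)] for each fixed $\eps>0$, all but finitely many $x$ that are light for $(x,r_\eps(x))$ satisfy $\tau_x\le\|x\|+(1+\beta)\eps|x|$.
\end{enumerate}
Statement (b) also holds for the release system from $S_v$, almost surely on the event that $v$ is good.
\end{proposition}

\begin{proof}
(a) Let $T_\zeta(w)$ be the time by which $S_w$ is infected. On $\cS$, Lemma~\ref{lem:restart} gives infinitely many good $w$ with $T_\zeta(w)<\infty$. By Lemma~\ref{lem:perc}(c) with $J=\{v:Q_v\cap D_0\ne\emptyset\}$, this holds for all but finitely many good $w$.

The thresholds on $D_0$ may exceed the standard ones, so we need passage times that do not use $D_0$. Fix $\eps\in(0,1)$. Let $\cG$ be the set of good $v$ that satisfy \eqref{eq:egorov} and for which, for every $t$, the release system from $S_v$ starts only moves within distance $c_1t+R$ of $v$ up to time $t$. By Proposition~\ref{prop:norm} and Lemma~\ref{lem:speed}, $\PP(0\in\cG)>0$ for large $R$. There is a constant $\alpha\in(0,1/2)$ with the following property. If $v\in\cG$, $w$ is good, $|w-v|\le2\alpha|w|$ and $|w|$ is large, then the release system from $S_v$ starts no move in $D_0$ up to time $T(v,w)$. Until then it agrees with its restriction to $\Z^d\setminus D_0$, so
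\[
T_\zeta(w)\le T_\zeta(v)+T(v,w).
\]
By \eqref{eq:dense} we can take $v=(1-\alpha)w+o(|w|)$. Then $\|v\|+\|w-v\|=\|w\|+o(|w|)$, and both $|w-v|$ and $|w|-|v|$ equal $\alpha|w|+o(|w|)$. So for all good $w$ outside a large ball,
\[
T_\zeta(w)-\|w\|-2\eps|w|\le T_\zeta(v)-\|v\|-2\eps|v| .
\]
Iterating, we end in a finite set of good sites on which $T_\zeta$ is finite, provided the ball is large enough. Thus $T_\zeta(w)\le\|w\|+2\eps|w|+O(1)$, which proves (a).

For (b) and (c), let $r$ be large and $|y|\le\lfloor r\rfloor^3$. The cells of the sites of $\LL\cap B(y,2\lfloor r\rfloor)$ cover $B(y,r)$. By Lemma~\ref{lem:perc}(e), the cells of those that are not good contain at most $\kappa r^d/4$ sites. By (O1), the cells of the good ones contain at most $(5r/L)^d\kappa_1L^d=\kappa r^d/4$ sites that are still uninfected a time $t_0$ after their seeds. The set $D_0$ and the finitely many exceptional good sites add $O(1)$.

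So for fixed $z$, the event $\cD(z,r,\infty)$ holds for all large $r$. Letting $r\to\infty$ in Lemmas~\ref{lem:flux} and~\ref{lem:light}(a) gives (b). The same argument applies to the release system from a good seed, which infects all good seeds. By (a), the event $\cD(x,r_\eps(x),\|x\|+\eps|x|)$ holds for all large $x$. The probabilities in Lemma~\ref{lem:flux} with $y=z=x$ and $r=r_\eps(x)$ are summable over $x$, and $r_\eps(x)^2\le\eps|x|$. This gives (c).
\end{proof}

\begin{proposition}\label{prop:outer}
For every initial configuration, almost surely
\begin{equation}\label{eq:outer}
\liminf_{|x|\to\infty}\tau_x/\|x\|\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: forced moves.} Consider first the standard system with a finite set $F$ of forced moves. Let $v_*$ be a good site. By Proposition~\ref{prop:inner}, the release system from $S_{v_*}$ has started all of $F$ by some finite time $s$. By Lemma~\ref{lem:comp}, it lags behind the forced system by at most $s$. For an infected $y$, let $v$ be the good site of Lemma~\ref{lem:restart}. Then
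\[
\|y\|+o(|y|)=T(v_*,v)\le s+\tau_y+C .
\]
So \eqref{eq:outer} holds for forced systems. This does not yet cover the SIMI. A forced move is later paid for by an arrival that starts nothing, whereas an initial parasite is not.

\emph{Step 2: non-constant $I$.} If $k\ge I_x+\eta(x)$ for all $x\in D_0$, the SIMI is dominated by the standard system with $k$ parasites injected at each site of $D_0$. It suffices to prove \eqref{eq:outer} for this system, for each fixed $k$. Almost surely, infinitely many sites have $I_w>i_0$. So we may fix a set $\Gamma$ of $k|D_0|$ sites and work on the event that $I_w>i_0$ for all $w\in\Gamma$.

Fix a path from each $w\in\Gamma$ to $D_0$, such that exactly $k$ paths end at each site of $D_0$. Define $\widetilde\omega$ from $\omega$ as follows. Set $\widetilde I_w=i_0$ for $w\in\Gamma$. For each step $x\to x'$ of each path, insert at the beginning of the stack of $x$ a new move with target $x'$ and an independent exponential duration. The law of $\widetilde\omega$ is that of $\omega$ conditioned on an event of positive probability. Hence Step~1 applies to the standard system of $\widetilde\omega$ with the new moves forced. Call this system $\theta$.

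Let $o_x$ and $b_x$ be the numbers of new moves at $x$ and with target $x$. Then $b_x-o_x=k\mathds 1_{D_0}(x)-\mathds 1_\Gamma(x)$. The old move $(x,j)$ has $\theta$-threshold
\[
\widetilde I_x+(j+o_x-A_x)^+\le\theta^0_{x,j}-\mathds 1_\Gamma(x)+o_x=\big(\theta^0_{x,j}-k\mathds 1_{D_0}(x)\big)+b_x .
\]
Regard the injected system of $\omega$ as a system $\theta'$ on the new stacks, with threshold $\infty$ on the new moves. Lemma~\ref{lem:comp} applies, with $s$ the longest duration of a new move. So outside $D_0$ the infection times in $\theta'$ are at least those in $\theta$ minus $s$, and \eqref{eq:outer} follows.

\emph{Step 3: $I\equiv i_0$.} Now every site is light. By Proposition~\ref{prop:inner} there is $c>0$ such that, almost surely on $\cS$,
\begin{equation}\label{eq:ball}
B(0,ct)\subset D_{t/2}\qquad\text{for all large }t .
\end{equation}
Fix $n$ and construct the SIMI in a different way. At each $x\in D_0$, the parasites that make the arrivals numbered $n+1,\dots,n+\eta(x)+i_0$ are \emph{diverted}. From then on they follow independent walks and use no stack, and their later visits to sites without hosts are not counted as arrivals. This does not change the law of the SIMI.

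As long as no diverted parasite attacks a host, the other parasites evolve as a system with thresholds $j-\eta(x)$ for $j\le n+\eta(x)$, and $j+i_0\ge\theta^0_{x,j}$ for larger $j$, at $x\in D_0$. This system is dominated by a forced system, so it satisfies \eqref{eq:outer}. It remains to show that the probability that a diverted parasite ever attacks tends to $0$ as $n\to\infty$.

The first diversion happens at the first time $\sigma_n$ at which a site of $D_0$ has had $n+1$ arrivals. This is a function of the path of the SIMI. Almost surely $\sigma_n\to\infty$, and off $\cS$ we have $\sigma_n=\infty$ for large $n$. The number $m$ of diverted parasites is bounded independently of $n$. For any $t_1$, the probability of an attack by one of them is at most
\begin{multline*}
\PP(\sigma_n<t_1)+\PP(\sigma_n<\infty,\ \cS^c)+\PP\big(\cS,\ B(0,ct)\not\subset D_{t/2}\text{ for some }t\ge t_1\big)\\
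+m\,\PP_0\Big(|X_s|+\max_{x\in D_0}|x|\ge c(t_1+s)\text{ for some }s\ge0\Big).
\end{multline*}
Let $n\to\infty$ and then $t_1\to\infty$. The bound tends to $0$ by \eqref{eq:ball} and the law of large numbers for $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Part (a) follows from Proposition~\ref{prop:inner}(b), and part (b) from Proposition~\ref{prop:outer}. By Proposition~\ref{prop:inner}(c) and Lemma~\ref{lem:light}(c), for each $\eps>0$ we have $\tau_x\le(1+\eps)\|x\|$ outside a set of density zero. This gives part (c).

If $\sum\eta<i_0$, no host can be infected. Suppose that $D_0$ is connected and $\sum\eta\ge i_0$. Let $x\in D_0$ have maximal first coordinate, and put $x_0=x+e_1$. Choose $v\in\LL$ with large first coordinate and a self-avoiding path $x_0,\dots,x_j=v-2dLe_1$ with $j\ge h$, such that the first coordinates of $x_0,\dots,x_{j-1}$ lie strictly between those of $x$ and $x_j$. Consider three events:
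\begin{itemize}
\item $I_{x_0}=i_0$, and $x_0$ receives at least $i_0$ arrivals in the SIMI restricted to $D_0$;
\item $x_0,\dots,x_j$ is a tunnel;
\item an infinite open path starts at $v$ and stays in $\{w:(w-v)\cdot e_1\ge0\}$.
\end{itemize}
They involve disjoint sets of variables and have positive probabilities. On their intersection, \eqref{eq:tunnel} and (O1) show that infinitely many seeds are infected. So $\PP(\cS)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:holes}}\label{sec:thm2}
Under \eqref{eq:mom}, Lemma~\ref{lem:light}(c) and Proposition~\ref{prop:inner}(c) give $\limsup\tau_x/\|x\|\le1$ almost surely on $\cS$. Together with Proposition~\ref{prop:outer} and Theorem~\ref{thm:shape}(a), this proves the first statement.

For the converse, give every initial parasite and every potential offspring its own walk. The number of attacks on $x$ up to time $t$ is at most the number of these walks that visit $x$ within time $t$ of their start. That number is independent of the immunities. By symmetry, its mean is at most $\sum\eta$ plus $\mu_A$ times the expected range of a walk at time $t$. So for large $t$ and $x\notin D_0$,
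\begin{equation}\label{eq:slow}
\PP\big(\tau_x\le t\mid(I_w)_w\big)\le\frac{Ct}{g(t)\,I_x} .
\end{equation}
If \eqref{eq:mom} fails, then $\sum_x\PP(Ig(I)>m|x|)=\infty$ for every $m$. By the second Borel--Cantelli lemma there is a sequence $x_n$, determined by the immunities, with $|x_n|\to\infty$ and $I_{x_n}g(I_{x_n})/|x_n|\to\infty$. For fixed $m$, the right side of \eqref{eq:slow} with $x=x_n$ and $t=m|x_n|$ tends to $0$. Hence almost surely $\tau_{x_n}>m|x_n|$ infinitely often, for every $m$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
(a) For a finite set $S$, modify the release system from $S$ by setting $\theta_{x,j}=I_x+j$ for $x\notin S$, so that hosts outside $S$ have no offspring. Let $n^S_x=N_x(\infty)\wedge I_x$ be the number of parasites killed at $x$. There are finitely many parasites and each walk has infinite range, so all of them are killed:
\[
\sum_xn_x^S=\sum_{x\in S}A_x .
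\]
By Lemma~\ref{lem:comp}, $n_x^S$ increases with $S$. Its limit $n_x$ as $S\uparrow\Z^d$ is a stationary ergodic field. Taking $S=B(0,m)$ gives $|B(0,m-r)|\,\EE[n_0^{B(0,r)}]\le\mu_A|B(0,m)|$. Letting $m\to\infty$ and then $r\to\infty$ yields $\EE[n_0]\le\mu_A<\mu_I$. So the set $\Gamma=\{x:n_x<I_x\}$ has positive density.

Let $k\ge\max_{x\in D_0}(I_x+\eta(x))$, and inject $k$ parasites at each site of $D_0$. This lowers no $n_x^S$ and raises their sum by exactly $k|D_0|$. So at most $k|D_0|$ sites of $\Gamma$ reach the value $I_x$. If $S\supset D_t$, then by Lemma~\ref{lem:comp} this system dominates the SIMI up to time $t$. Hence $|(D_t\setminus D_0)\cap\Gamma|\le k|D_0|$ for all $t$, which proves (a).

(b) Put $m(k)=\EE[I-k\mid I>k]$, and let $k_x$ be the number of attacks that a living host $x$ has withstood. Define
\[
Z=\#\{\text{living parasites}\}+\sum_{\text{living hosts }x}\big(\mu_I-m(k_x)\big)\ge0 .
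\]
The sum is finite because $m(0)=\mu_I$. Given the history of the process, an attack on a host with $k_x=k$ infects it with probability $p=\PP(I=k+1\mid I>k)$, and $m(k)=1+(1-p)m(k+1)$. The expected change of $Z$ at this attack is
\[
-1+p\big(\mu_A-\mu_I+m(k)\big)+(1-p)\big(m(k)-m(k+1)\big)=p(\mu_A-\mu_I)\le0 .
\]
So $Z$, indexed by the attacks, is a nonnegative supermartingale and converges.

On $\cS$, infinitely many hosts are attacked for the $i_0$-th time. If $I$ is not constant, such an attack fails with probability $1-p>0$, where $p=\PP(I=i_0)$, and $Z$ then changes by $-p\,m(i_0)\le-p$. If $I$ is constant, $Z$ changes by $A-i_0$, which is a nonzero integer with a fixed positive probability. By the conditional Borel--Cantelli lemma, $Z$ almost surely does not converge on $\cS$. Hence $\PP(\cS)=0$.

(c) Keep the parameters of Definition~\ref{def:good}. The replacement changes $\PP(0\text{ is open})$ by at most $q|Q_0|$, so for small $q$ this probability still exceeds $1-\eps_0$. Lemma~\ref{lem:perc} uses only this bound and the range of dependence, and tunnels still have positive probability. So the last paragraph of the proof of Theorem~\ref{thm:shape} applies unchanged.\qed

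\section{Construction of the process}\label{sec:constr}
In every system we use, finitely many moves have threshold at most $0$, and each arrival starts finitely many moves. The system is therefore defined chronologically, arrival by arrival, up to the first accumulation time of arrivals. We show below that this time is infinite.

To obtain the SIMI, give each parasite that is born at, initially placed at, or jumps onto a site without a host the first unused move of that site. The parasite waits for the duration of the move and then jumps to its target. The move is chosen from the past alone, so its duration and target are independent of the past, and the parasites perform independent random walks. At $x\notin D_0$, the moves $1,\dots,A_x$ are taken at the $I_x$-th arrival, and the move $A_x+i$ at the $(I_x+i)$-th arrival. These are the standard thresholds. At $x\in D_0$ we get the thresholds $j-\eta(x)$. The same assignment gives the particle descriptions of release systems and of injections. Under a restriction to $U$, parasites are removed when they leave $U$.

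\begin{proof}[Proof of Lemma \ref{lem:comp}]
We go through the starts in $\theta'$ in chronological order. Let $(x,j)$ start in $\theta'$ at time $t$. The $N'_x(t)$ arrivals at $x$ belong to moves that started earlier in $\theta'$. By induction they have arrived in $\theta$ by time $s+t$. They differ from the $b_x$ moves in the hypothesis, which never start in $\theta'$. Thus
\[
N_x(s+t)\ge b_x+N'_x(t)\ge b_x+\theta'_{x,j} ,
\]
and under either alternative of the hypothesis $(x,j)$ has started in $\theta$ by time $s+t$. The same count gives the bound on $N_x$ for all $t$. The argument also shows that arrivals cannot accumulate in $\theta'$ unless they do in $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:speed}]
In the SIMI, let $Y_t$ be the sum of $e^{|x|_1}$ over the positions $x$ of the living parasites. Each parasite jumps at rate $1$. It is then replaced by at most $1+A$ parasites at a neighbouring site, where $A$ is independent of the past. So $e^{-c_1t}Y_t$, stopped at the $n$-th jump, is a nonnegative supermartingale. The maximal inequality, which is uniform in $n$, shows that $e^{-c_1t}Y_t$ is almost surely bounded before the accumulation time. The total jump rate is at most $Y_t$, so the accumulation time is infinite. The bound on $Y_t$ also gives the bound on the positions.

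Each of the other systems has at least standard thresholds outside a finite set $D$, and satisfies $\theta_{x,j}\ge j-k$ on $D$ for some finite $k$. By Lemma~\ref{lem:comp} it is dominated by the SIMI with $k$ parasites on each site of $D$.
\end{proof}

Finally, if $D_\infty$ is finite, then finitely many parasites are born, and each of them dies at the latest when its walk leaves $D_\infty$. If $D_\infty$ is infinite, then infections occur at arbitrarily late times by Lemma~\ref{lem:speed}. So $\cS=\{|D_\infty|=\infty\}$ almost surely.

\end{document}
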